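\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[High pseudomoments via subharmonicity]{High pseudomoments of the Riemann zeta function via subharmonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brevig and Heap on the size of the pseudomoments $\mathcal{M}_k(N)$ of the Riemann zeta function. The proof works directly with a real exponent $k$ and uses neither hypercontractivity nor integer moments. Both the upper and the lower bound come from the mean value inequality for subharmonic functions, applied to one prime at a time. The argument determines $\log \mathcal{M}_k(N)$ up to $O(k^2)$ for all $k\geq1$ and $N\geq2$.
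\end{abstract}

\maketitle

\section{Introduction}
For fixed $k>0$, the mean value of $|\zeta(1/2+it)|^{2k}$ over $0\leq t\leq T$ is expected to be asymptotic to a constant multiple of $(\log T)^{k^2}$. The constant was predicted by Keating and Snaith \cite{KS00}, and for large $k$ it has size
\[\exp\left(-k^2\log k-k^2\log\log k+O(k^2)\right).\]
This note explains in an elementary way why the same quantity governs the \emph{pseudomoments}
\[\mathcal{M}_k(N)=\lim_{T\to\infty}\frac1T\int_0^T\bigg|\sum_{n=1}^N\frac{1}{n^{1/2+it}}\bigg|^{2k}\,dt.\]

Conrey and Gamburd \cite{CG06} introduced these means and found an asymptotic formula for each fixed integer $k$. For real $k>1/2$, the order of magnitude $(\log N)^{k^2}$ was established by Bondarenko, Heap and Seip \cite{BHS15}, and the dependence of the upper bound on $k$ was improved in \cite{BBSSZ}. Brevig and Heap \cite[Thm.~1]{BH19} then determined this dependence up to a factor $e^{O(k^2)}$. Our purpose is to give a simpler proof of their theorem, in the following form. Throughout, $N$ is an integer, $k$ is real, and implied constants are absolute unless a subscript indicates otherwise.

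\begin{theorem}\label{thm:main}
Let $N\geq3$.
\begin{enumerate}
\item[(a)] For every $k\geq2$,
\[\frac{\mathcal{M}_k(N)}{(\log N)^{k^2}}\geq\exp\left(-k^2\log k-k^2\log\log k+O(k^2)\right).\]
\item[(b)] Fix $C_1>0$. For $2\leq k\leq C_1\log N/\log\log N$,
\[\frac{\mathcal{M}_k(N)}{(\log N)^{k^2}}\leq\exp\left(-k^2\log k-k^2\log\log k+O_{C_1}(k^2)\right).\]
\item[(c)] Fix $C$ and $C_2>e^C$. The bound in \textup{(b)}, with $Ck^2$ in place of the error term, fails for $k=C_2\log N/\log\log N$ and all large $N$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) is proved in \cite{BH19} for $k\leq c\sqrt{\log\log N}$. This restriction was later removed by Aymone, Heap and Zhao \cite[Sec.~3.1]{AHZ21}. Part (c) is the last assertion of \cite[Thm.~1]{BH19}, with the constants quantified as in the proof given there.
\end{remark}

Both \cite{BH19} and \cite{AHZ21} begin with Weissler's hypercontractive inequality \cite{Weissler80}, extended to Dirichlet polynomials by Bayart \cite{Bayart02}, which replaces $k$ by a neighbouring integer at the price of twisting the coefficients. The twisted integer moments must then be estimated. In \cite{BH19} this is done from above by Rankin's trick, and from below by a multiple contour integral and a volume estimate. In \cite{AHZ21} the contour integral is avoided by comparing a $2\lceil k\rceil$-fold sum with an Euler product. The upper bound of \cite{BH19} together with the lower bound of \cite{AHZ21} is the simplest earlier proof that we know. Other tools for non-integer $k$ are also substantial: the upper bound in \cite{BHS15} rests on Helson's extension of the M.~Riesz theorem, and the contractive inequality of Llinares \cite{Llinares24} rests on a theorem of Kulikov \cite{Kulikov22}.

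We need none of these results, and we never expand a moment. Theorem~\ref{thm:main} will follow from Mertens' estimate and the next statement, in which $k$ and $N$ are unrelated.

\begin{theorem}\label{thm:primesum}
For $k\geq1$ and $N\geq2$, set $y=N^{1/(4k)}$. Then
\[\log\mathcal{M}_k(N)=k^2\sum_{4k^2<p\leq y}\frac1p+O(k^2),\]
where the sum is over primes and may be empty.
\end{theorem}

As usual, we write $\mathcal{M}_k(N)$ as the mean of $|F_N|^{2k}$ over a polytorus, where $F_N$ is a polynomial with one variable $z_p$ for each prime $p\leq N$. For the lower bound, we evaluate $F_N$ at a single point \emph{inside} the polydisc, taking $z_p=k/\sqrt p$ for $4k^2<p\leq y$. Each such prime gains a factor of about $1+2k^2/p$ and costs a factor $1-k^2/p$. For the upper bound, we add the variables one by one. A Laplacian computation shows that a large prime costs at most a factor of about $1+k^2/p$. This induction sees only the moduli of the coefficients, so the sharp cutoff $n\leq N$ causes no difficulty.

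Several ingredients are borrowed. The point estimate (Lemma~\ref{lem:point}) is due to Cole and Gamelin \cite{CG86}, and we include its short proof. The formula for the Laplacian in Lemma~\ref{lem:majorant} is the one behind the Hardy--Stein identity \cite{Stein33}, which is also combined with H\"older's inequality in \cite{Llinares24}. Iterating a one-variable inequality is a standard device \cite{Bayart02,Helson06}. Rankin's trick at the scale $k/\log N$, the splitting of the primes near $k^2$ and the argument for (c) come from \cite{BH19}, while the restriction to squarefree integers with prime factors below $N^{c/k}$ is used in \cite{AHZ21}. Our contribution is to observe that Lemmas~\ref{lem:point} and~\ref{lem:majorant} replace both hypercontractivity and the analysis of integer moments.

\subsection*{Organization} Section~\ref{sec:prelim} contains two inequalities for polynomials and an estimate for primes. We prove Theorem~\ref{thm:primesum} in Section~\ref{sec:primesum} and deduce Theorem~\ref{thm:main} in Section~\ref{sec:main}.

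\section{Preliminary estimates}\label{sec:prelim}
Let $\mu_d$ be normalized Lebesgue measure on the polytorus $\mathbb{T}^d$, and let $\|\cdot\|_q$ denote the norm of $L^q(\mu_d)$. Take one variable $z_p$ for each of the $d=\pi(N)$ primes $p\leq N$, and set
\[F_N(z)=\sum_{n=1}^N\frac{z(n)}{\sqrt n},\qquad\text{where}\quad z(n)=\prod_p z_p^{\alpha_p}\quad\text{for}\quad n=\prod_p p^{\alpha_p}.\]
If $\Phi$ is continuous on $\mathbb{T}^d$, then the mean of $\Phi\big((p^{-it})_{p\leq N}\big)$ over $0\leq t\leq T$ tends to $\int\Phi\,d\mu_d$ as $T\to\infty$. Indeed, this holds for trigonometric monomials by unique factorization, and in general by uniform approximation (see \cite[Sec.~3]{SS09}). This gives the familiar Bohr correspondence
\begin{equation}\label{eq:bohr}
\mathcal{M}_k(N)=\|F_N\|_{2k}^{2k}.
\end{equation}
Our first lemma bounds such a norm from below.

\begin{lemma}[Cole--Gamelin]\label{lem:point}
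Let $k>0$ and $r\in[0,1)^d$. Every polynomial $F$ in $d$ variables satisfies
\[\|F\|_{2k}^{2k}\geq|F(r)|^{2k}\prod_{j=1}^d(1-r_j^2).\]
\end{lemma}

\begin{proof}
Suppose that $d=1$. The function $|F(w)|^{2k}|1-rw|^2$ is subharmonic, since its logarithm is. Its value at $w=r$ is therefore at most its Poisson integral, so
\[|F(r)|^{2k}(1-r^2)^2\leq\int_{\mathbb{T}}|F(z)|^{2k}|1-rz|^2\,\frac{1-r^2}{|1-rz|^2}\,d\mu_1(z)=(1-r^2)\|F\|_{2k}^{2k}.\]
For general $d$, apply this inequality in each variable in turn.
\end{proof}

The second lemma bounds the norm from above. For $0<x<1$, define
\[B_k(x)=\min\left\{\frac{1}{(1-x)^{2k}},\ 1+\frac{k^2x^2}{(1-x)^{2k+2}}\right\}.\]

\begin{lemma}\label{lem:majorant}
Let $k\geq1$ and $r\in(0,1)^d$. If $F(z)=\sum_\alpha c_\alpha z^\alpha$ is a polynomial in $d$ variables with $|c_\alpha|\leq r_1^{\alpha_1}\cdots r_d^{\alpha_d}$ for every $\alpha$, then
\[\|F\|_{2k}^{2k}\leq\prod_{j=1}^dB_k(r_j).\]
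\end{lemma}

\begin{proof}
We use induction on $d$. If $d=0$, then $F$ is a constant of modulus at most $1$. For $d\geq1$, put $x=r_d$ and write
\[F(z)=\sum_{m\geq0}Q_m(z_1,\ldots,z_{d-1})\,(xz_d)^m.\]
Each $Q_m$ satisfies the hypothesis in $d-1$ variables. Hence $\|Q_m\|_{2k}\leq A$, where $A^{2k}=\prod_{j<d}B_k(r_j)$. For complex $w$, set
\[G_w=\sum_{m\geq0}Q_mw^m,\qquad G_w'=\sum_{m\geq1}mQ_mw^{m-1},\qquad u(w)=\|G_w\|_{2k}^{2k},\]
the norm being taken on $\mathbb{T}^{d-1}$. Then $\|F\|_{2k}^{2k}$ is the mean of $u$ over the circle $|w|=x$. For $|w|\leq x$, the triangle inequality gives
\begin{equation}\label{eq:triangle}
\|G_w\|_{2k}\leq\frac{A}{1-x}\qquad\text{and}\qquad\|G_w'\|_{2k}\leq\frac{A}{(1-x)^2}.
\end{equation}
In particular $\|F\|_{2k}^{2k}\leq A^{2k}(1-x)^{-2k}$, which is the first of the two required bounds.

Since $k\geq1$, the function $|\cdot|^{2k}$ is $C^2$ on $\mathbb{C}$, and $\Delta|g|^{2k}=4k^2|g|^{2k-2}|g'|^2$ for holomorphic $g$. We differentiate under the integral sign and use H\"older's inequality and \eqref{eq:triangle}. For $|w|\leq x$, this yields
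\[\Delta u(w)=4k^2\int_{\mathbb{T}^{d-1}}|G_w|^{2k-2}|G_w'|^2\,d\mu_{d-1}\leq4k^2\|G_w\|_{2k}^{2k-2}\|G_w'\|_{2k}^2\leq4D,\]
where $D=k^2A^{2k}(1-x)^{-2k-2}$. Thus $D|w|^2-u(w)$ is subharmonic in this disc, and its value at $0$ is at most its mean over $|w|=x$. As $u(0)=\|Q_0\|_{2k}^{2k}\leq A^{2k}$, we obtain
\[\|F\|_{2k}^{2k}\leq u(0)+Dx^2\leq A^{2k}\left(1+\frac{k^2x^2}{(1-x)^{2k+2}}\right).\qedhere\]
\end{proof}

The following classical bounds are all that Theorem~\ref{thm:primesum} requires about the distribution of primes.

\begin{lemma}\label{lem:primes}
For $x\geq1$ and $\sigma>0$,
\[\sum_{p\leq x}\frac{\log p}{p}\leq2\log x\qquad\text{and}\qquad\sum_p\frac{\log p}{p^{1+2\sigma}}\leq\frac1\sigma.\]
\end{lemma}

\begin{proof}
Let $n=\lfloor x\rfloor$. Each prime $p\leq n$ divides $n!$ at least $\lfloor n/p\rfloor\geq n/(2p)$ times, so the first bound follows from $n!\leq n^n$. By partial summation, the second sum is then at most $2\sigma\int_1^\infty(2\log t)\,t^{-1-2\sigma}\,dt=1/\sigma$.
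\end{proof}

\section{Proof of Theorem~\ref{thm:primesum}}\label{sec:primesum}
Recall that $y=N^{1/(4k)}>1$, and write
\[S=\sum_{4k^2<p\leq y}\frac1p.\]

\subsection{Proof of the upper bound in Theorem~\ref{thm:primesum}}
Set $\sigma=k/\log N$ and $r_p=p^{-1/2-\sigma}$. For $n\leq N$ we have $e^{-k}n^{-1/2}\leq n^{-1/2-\sigma}$, so Lemma~\ref{lem:majorant} applies to $e^{-k}F_N$. By \eqref{eq:bohr},
\begin{equation}\label{eq:rankin}
\log\mathcal{M}_k(N)\leq2k^2+\sum_{p\leq N}\log B_k(r_p).
\end{equation}
Note that $(1-r_p)^{-1}\leq e^{2r_p}$, because $r_p\leq3/4$. For the small primes, the first expression in the definition of $B_k$ gives
\[\sum_{p\leq4k^2}\log B_k(r_p)\leq4k\sum_{n\leq4k^2}\frac{1}{\sqrt n}\leq16k^2.\]
If $p>4k^2$, then $kr_p\leq1/2$ and $(1-r_p)^{-2k-2}\leq e^{8kr_p}=1+O(kr_p)$. The second expression therefore gives
\[\log B_k(r_p)\leq\frac{k^2}{p^{1+2\sigma}}+O\left(\frac{k^3}{p^{3/2}}\right).\]
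These error terms sum to $O(k^2)$, since $\sum_{n>4k^2}n^{-3/2}\ll1/k$. Finally, Lemma~\ref{lem:primes} shows that
\[\sum_{p>4k^2}\frac{1}{p^{1+2\sigma}}\leq S+\frac{1}{\log y}\sum_{p>y}\frac{\log p}{p^{1+2\sigma}}\leq S+\frac{1}{\sigma\log y}=S+4.\]
Inserting these estimates in \eqref{eq:rankin}, we get $\log\mathcal{M}_k(N)\leq k^2S+O(k^2)$. \qed

\subsection{Proof of the lower bound in Theorem~\ref{thm:primesum}}
Let $P$ be the product of the primes in $(4k^2,y]$, with $P=1$ if there are none. This time set $r_p=k/\sqrt p<1/2$ if $p\mid P$, and $r_p=0$ otherwise. Let $\omega(n)$ denote the number of primes dividing $n$. Every term of $F_N(r)$ is non-negative, so
\[F_N(r)\geq\sum_{\substack{n\mid P\\ n\leq N}}\frac{k^{\omega(n)}}{n}.\]
Without the condition $n\leq N$, this sum would equal $Z=\prod_{p\mid P}(1+k/p)$. Writing $\log n=\sum_{p\mid n}\log p$ for $n\mid P$ and using Lemma~\ref{lem:primes}, we find that
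\[\sum_{n\mid P}\frac{k^{\omega(n)}}{n}\log n=\sum_{p\mid P}\frac{k\log p}{p}\sum_{m\mid(P/p)}\frac{k^{\omega(m)}}{m}\leq2kZ\log y=\frac Z2\log N.\]
The terms with $n>N$ thus contribute at most $Z/2$ to $Z$, and so $F_N(r)\geq Z/2$. Now \eqref{eq:bohr} and Lemma~\ref{lem:point} give
\[\mathcal{M}_k(N)\geq2^{-2k}\prod_{p\mid P}\left(1+\frac kp\right)^{2k}\left(1-\frac{k^2}{p}\right).\]
Since $\log(1+x)\geq x-x^2$ for $|x|\leq1/2$, the logarithm of the factor at $p$ is at least $k^2/p-3k^4/p^2$. As $\sum_{n>4k^2}n^{-2}\ll k^{-2}$, we conclude that $\log\mathcal{M}_k(N)\geq k^2S+O(k^2)$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
We use Mertens' estimate $\sum_{p\leq x}1/p=\log\log x+O(1)$ for $x\geq2$ (see \cite[Thm.~2.7]{MV07}). For $k\geq2$, put $X=\log N/(k\log k)$, so that
\[X^{k^2}=(\log N)^{k^2}\exp\left(-k^2\log k-k^2\log\log k\right)\]
and
\[\frac{X}{16}\leq\frac{\log y}{\log(4k^2)}\leq\frac X8.\]
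If $y\geq4k^2$, then $X\geq8$, and Mertens' estimate gives $S=\log X+O(1)$. If $y<4k^2$, then $X<16$ and $S=0$. In either case, Theorem~\ref{thm:primesum} says that
\begin{equation}\label{eq:final}
\mathcal{M}_k(N)=\max(1,X)^{k^2}e^{O(k^2)}.
\end{equation}
Part (a) follows at once.

Suppose next that $k\leq C_1\log N/\log\log N$. Since $\log\log N\geq\log\log3>0$, we have $\log k\ll_{C_1}\log\log N$, and hence $X\gg_{C_1}1$. Thus $\max(1,X)\ll_{C_1}X$, and \eqref{eq:final} gives (b).

Finally, let $k=C_2\log N/\log\log N$ with $C_2>e^C$. Then $X\to1/C_2$ as $N\to\infty$, so for large $N$ the bound in question would give $\mathcal{M}_k(N)\leq(e^CX)^{k^2}<1$. But $\mathcal{M}_k(N)\geq|F_N(0)|^{2k}=1$ by Lemma~\ref{lem:point}. This proves (c). \qed

\end{document}
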